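\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sc}{\mathcal S}
\newcommand{\RT}{\mathsf{RT}(\mathcal S)}
\newcommand{\PP}{\mathsf P}
\newcommand{\MM}{\mathsf M}
\newcommand{\pr}{\mathsf p}
\newcommand{\src}{\mathsf s}
\newcommand{\tgt}{\mathsf t}
\newcommand{\cst}{\mathsf c}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Paths in the Scott Realizability Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and van Oosten attach a path object $\PP(X)$ to each object $X$ of the
realizability topos over Scott's graph model. After two amendments, without
which their equality of paths is not transitive, a path is a list of
consecutively comparable elements, taken up to repetition. This gives a short
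proof that $\PP$ is a functor, that $\PP(X)$ is an internal category with an
involution, and that its components form the order-discrete reflection of $X$.
The remaining assertion of their theorem, that $\PP$ preserves finite limits,
is false. Indeed, no functor with the other properties preserves finite limits.
We finish with a variant which preserves pullbacks and makes the topos a path
object category.
\end{abstract}
\maketitle

\section{Introduction}
Theorem 6.7 of de Jong and van Oosten \cite{dJvO} asserts that their path
object $\PP(X)$ defines an endofunctor on the Scott realizability topos, that
this functor preserves finite limits, and that $\PP(X)$ is an internal category
with an involution. They describe the realizers of exponentials by a family of
zigzag intervals, and for the proof they refer to the parallel development for
the Effective Topos in \cite{vO15}.

The theorem cannot be proved at full strength, because \emph{the assertion about
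finite limits is false}. We prove all its other assertions, together with the
description of path components in \cite[Proposition 6.8]{dJvO}. Realizers are
used to establish two facts about one binary relation (section 3). The rest is
concatenation of lists (section 4): no exponential is computed, and no structure
map or category law has to be realized by hand. Section 4 also compares our
definition with the printed one, which needs two amendments. Section 5 gives
the counterexample and shows that no change of functor avoids it. Section 6
shows that preservation of pullbacks can be saved.

\section{Preliminaries}
Let $\Sc$ be Scott's graph model on the power set of $\mathbb N$ \cite{Scott}.
Its application is continuous, hence monotone for $\subseteq$, and every
continuous map $\Sc^n\to\Sc$ is represented by an element of $\Sc$. We write
$\pr,\pr_0,\pr_1$ for pairing and projections, and $\overline n$ for $\{n\}$.
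Two elements of $\Sc$ are \emph{comparable} if one is contained in the other.

For the topos $\RT$ and the realizability interpretation of its logic, see
\cite{vO08}. An object $X$ is a set $|X|$ with an equality predicate
$[x\sim y]\subseteq\Sc$ whose symmetry and transitivity are realized. We put
$E(x)=[x\sim x]$. The object is an \emph{assembly} if $[x\sim y]$ is nonempty
exactly when $x=y$. For an assembly $A$, a function $f\colon|A|\to|X|$ defines
an arrow $A\to X$ if it is \emph{tracked}, that is, if one continuous map sends
each $E(a)$ into $E(f(a))$. Elements of a product are realized by pairs.

The \emph{Sierpi\'nski object} $\Sigma$ is the assembly on $\{0,1\}$ with
$E(0)=\{\emptyset\}$ and $E(1)=\{\overline 1\}$. An object $X$ is
\emph{order-discrete} if the map $X\to X^\Sigma$ which forms constant functions
is invertible. Equivalently, every arrow $h\colon A\times\Sigma\to X$ satisfies
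$h(a,z)=h(a,0)$.

Lists, quotients and induction are understood in the internal logic of $\RT$.
Our internal arguments only make case distinctions on decidable properties of
natural numbers.

\section{Comparability and order-discrete objects}
In \cite[Proposition 3.6]{dJvO}, order-discreteness is characterized by
inclusions between realizers. We express that idea by a relation in the topos
and give a direct proof.

\begin{defi}
For an object $X$, let $K(X)$ be the assembly of quadruples
$k=(x_0,V_0,x_1,V_1)$ in which $V_0\in E(x_0)$ and $V_1\in E(x_1)$ are
comparable. The only realizer of $k$ is $\pr V_0V_1$. The \emph{comparability
relation} $\smile$ on $X$ is the image of the arrow $K(X)\to X\times X$ given
by $k\mapsto(x_0,x_1)$.
\end{defi}

This relation is reflexive (use $(x,V,x,V)$) and symmetric (exchange the two
halves of $k$).

\begin{lem}\label{transfer}
Suppose that $R\subseteq X\times Y$ satisfies $\forall x\exists y\,R(x,y)$. Then
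\[
 x_0\smile x_1\ \to\ \exists y_0y_1\,
 \bigl(R(x_0,y_0)\wedge R(x_1,y_1)\wedge y_0\smile y_1\bigr).
\]
In particular, every arrow preserves $\smile$, and comparable pairs lift along
every epimorphism.
\end{lem}
\begin{proof}
Let $T$ realize the hypothesis and let $(x_0,V_0,x_1,V_1)\in|K(X)|$. For $j=0,1$
there is $y_j\in|Y|$ such that $W_j=\pr_0(TV_j)$ lies in $E(y_j)$ and
$\pr_1(TV_j)$ realizes $R(x_j,y_j)$. By monotonicity $W_0$ and $W_1$ are
comparable, so $(y_0,W_0,y_1,W_1)\in|K(Y)|$. All these realizers depend
continuously on $\pr V_0V_1$, which proves the formula. For the last sentence,
take for $R$ the graph of an arrow, or the converse of the graph of an
epimorphism.
\end{proof}

\begin{prop}\label{od}
An object $X$ is order-discrete if and only if $\smile$ is the equality relation
on $X$.
\end{prop}
\begin{proof}
In any product $A\times\Sigma$ we have $(a,0)\smile(a,z)$, since
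$\pr V\emptyset\subseteq\pr VU$ for all $U,V$. By Lemma~\ref{transfer}, every
$h\colon A\times\Sigma\to X$ satisfies $h(a,0)\smile h(a,z)$. So $X$ is
order-discrete if $\smile$ is equality.

For the converse, given $k=(x_0,V_0,x_1,V_1)\in|K(X)|$, let $m(k)$ be $x_0$ if
$V_0\subseteq V_1$, and $x_1$ otherwise. Then $V_0\cap V_1\in E(m(k))$. For
$j=0,1$ we therefore have an arrow
\begin{equation}\label{wedge}
 h_j\colon K(X)\times\Sigma\to X,\qquad h_j(k,0)=m(k),\quad h_j(k,1)=x_j,
\end{equation}
tracked by $(V_0,V_1,U)\mapsto(V_0\cap V_1)\cup\{n\in V_j\mid 1\in U\}$. If $X$
is order-discrete, then $h_0(k,1)=h_0(k,0)=h_1(k,0)=h_1(k,1)$ holds internally,
so $\smile$ is equality.
\end{proof}

\section{The path object}
Paths up to repetition occur in the combinatorial homotopy theory of Grandis
\cite[2.3 and 3.3]{Grandis}; the first step in the proof of Lemma~\ref{walks} is
a form of his cofiltering property of delays. Spitters
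\cite[Section 3]{Spitters}, following Docherty \cite{Docherty}, works internally
in cubical sets with lists of paths modulo constant ones. We use the same
construction, but leave open which edges are to be discarded, since we need a
second instance in section 6.

\begin{defi}
A \emph{graph} $G$ on $X$ consists of an object of edges with source and target
maps to $X$, an involution on edges which exchanges source and target, and a
subobject of \emph{null} edges. Null edges must be loops and must be closed under
the involution. A morphism of graphs consists of maps on vertices and edges
which preserve this structure.

A \emph{walk} is a starting vertex followed by a possibly empty list of
consecutive edges. An \emph{expansion} of a walk is obtained by inserting
finitely many null edges. We write $u\equiv v$ if the walks $u$ and $v$ have a
common expansion.
\end{defi}

\begin{lem}\label{walks}
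The relation $\equiv$ is an equivalence relation. The quotient $\Pi(G)$ is an
internal category with object of objects $X$, and has a contravariant involution
which fixes the objects. Morphisms of graphs act functorially on $\Pi$ and
preserve all this structure.
\end{lem}
\begin{proof}
Any two expansions of a walk $v$ have a common expansion: at each position of
$v$, insert the null edges used by the first and then those used by the second.
As an expansion of an expansion is an expansion, $\equiv$ is transitive. It is
plainly reflexive and symmetric.

Walks form a category under concatenation, with the empty walks as identities.
Reversing a list and applying the involution to each edge is a contravariant
involution on this category. Expansion does not change endpoints. Concatenating
expansions of $u$ and $v$ gives an expansion of $u*v$, and reversing an
expansion of $u$ gives an expansion of the reverse of $u$. So the operations,
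and the equations between them, pass to the quotient. A morphism of graphs acts
on walks edge by edge; this action is functorial, commutes with the operations
and preserves expansions.
\end{proof}

\begin{defi}\label{Pdef}
The \emph{path object} $\PP(X)$ is $\Pi(G)$ for the following graph $G$ on $X$.
The edges are the pairs $(x,y)$ with $x\smile y$, the involution exchanges $x$
and $y$, and the null edges are the pairs $(x,x)$.
\end{defi}

So a walk is a list $(x_0,\dots,x_n)$ with $x_k\smile x_{k+1}$, and an expansion
repeats some of its entries. Two walks $(x_0,\dots,x_n)$ and $(x'_0,\dots,x'_m)$
give the same path if and only if there are $r$ and monotone surjections $f,g$
from $\{0,\dots,r\}$ onto $\{0,\dots,n\}$ and $\{0,\dots,m\}$ with
\begin{equation}\label{repar}
 x_{f(k)}=x'_{g(k)}\quad\text{for all }k\le r.
\end{equation}

\begin{thm}\label{main}\hfill
\begin{enumerate}
\item $\PP$ is an endofunctor on $\RT$, and it preserves the terminal object.
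\item There are natural maps $\src,\tgt\colon\PP(X)\to X$,
$\cst\colon X\to\PP(X)$, ${*}\colon\PP(X)\times_X\PP(X)\to\PP(X)$ and
$\widetilde{(-)}\colon\PP(X)\to\PP(X)$ which make $\PP(X)$ an internal category
on $X$, with a contravariant involution fixing the objects.
\item The quotient of $X$ by the relation of being joined by a path is the
reflection of $X$ into the order-discrete objects.
\item $X$ is order-discrete if and only if $\cst\colon X\to\PP(X)$ is invertible.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{transfer}, each arrow $X\to Y$ is a morphism between the graphs of
Definition~\ref{Pdef}. So Lemma~\ref{walks} gives functoriality and (2).

For (3), note that the relation is an equivalence relation by (2). Let
$q\colon X\to Q$ be the quotient. A comparable pair in $Q$ lifts to a comparable
pair in $X$, whose members are identified by $q$. So $Q$ is order-discrete, by
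Proposition~\ref{od}. An arrow from $X$ to an order-discrete object sends
comparable elements to equal ones. By induction it is constant along every walk,
so it factors uniquely through $q$.

For (4), if $X$ is order-discrete then all edges are null, so every walk expands
an empty one and $\cst$ is inverse to $\src$. Conversely, if $\cst$ is invertible
then $\src=\tgt$, so $\smile$ is equality. Taking $X=1$ completes (1).
\end{proof}

\subsection{Comparison with the original definition}\label{comparison}
We recall Definitions 6.2, 6.4 and 6.5 of \cite{dJvO}, with the presentation of
paths given in Proposition 6.3 there.

For $n\ge1$ and $\sigma\in\{0,1\}^n$, the interval $I_{n,\sigma}$ is an assembly
on $\{0,\dots,n\}$. The point $k$ has two realizers $\alpha_k,\beta_k$, which are
pairs with first components $\overline k$ and $\overline{k+1}$. One has
$\beta_k\subsetneq\alpha_{k+1}$ if $\sigma_k=0$, and
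$\beta_k\supsetneq\alpha_{k+1}$ if $\sigma_k=1$.

Distinct points have comparable realizers only if they are consecutive. Hence
an order and endpoint preserving arrow $I_{r,\rho}\to I_{n,\sigma}$ is
\emph{surjective}. Conversely, a monotone surjection $f$ is such an arrow if and
only if
\begin{equation}\label{orient}
 \rho_k=\sigma_{f(k)}\quad\text{whenever }f(k+1)=f(k)+1.
\end{equation}
Indeed, a tracker can be defined by cases on the first component, and the only
constraint is monotonicity on each pair $\{\beta_k,\alpha_{k+1}\}$.

A path in the sense of \cite{dJvO} is a tuple $\phi=(x_0,y_0,\dots,x_n,y_n)$ in
$|X|$. An existence realizer for $\phi$, of type $\sigma$, is a coded list of
elements
\[
 U_k\in[x_k\sim y_k]\quad(k\le n),\qquad
 V_k\in E(y_k),\ W_k\in E(x_{k+1})\quad(k<n),
\]
where $V_k\subseteq W_k$ if $\sigma_k=0$ and $V_k\supseteq W_k$ if $\sigma_k=1$.
It carries no code of $\sigma$. A realizer of $\phi\sim\phi'$ contains existence
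realizers for $\phi$ and $\phi'$, of some types $\sigma$ and $\tau$. For some
order and endpoint preserving $f\colon I_{r,\rho}\to I_{n,\sigma}$ and
$g\colon I_{r,\rho}\to I_{m,\tau}$, it also contains existence realizers for
$\phi f$ and $\phi'g$, and a sequence of realizers for the equations
\eqref{repar}.

The use of two maps $f,g$ already corrects \cite{vO15}, following an observation
in \cite{FvdB}. Still, this relation is not transitive in general
(Remark~\ref{needed}). We make two amendments:
\begin{enumerate}
\item[(A)] the realizer also contains numerical codes of $f$ and $g$;
\item[(B)] the domains of $f$ and $g$ may carry different sequences $\rho$.
\end{enumerate}
By \eqref{orient}, (B) says that $f$ and $g$ are arbitrary monotone surjections.

\begin{prop}
With these amendments, $\phi\mapsto(x_0,\dots,x_n)$ is an isomorphism from the
path object of \cite{dJvO} to $\PP(X)$.
\end{prop}
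\begin{proof}
An existence realizer for $\phi$ gives realizers of $x_k\smile x_{k+1}$, with
witnesses $(y_k,V_k,x_{k+1},W_k)$. So $(x_0,\dots,x_n)$ is a walk.

Conversely, a realizer of the statement that $(z_0,\dots,z_n)$ is a walk, with
$n\ge1$, provides witnesses $(y_k,V_k,x_{k+1},W_k)\in|K(X)|$ and realizers of
$y_k\sim z_k$ and $x_{k+1}\sim z_{k+1}$. Put $x_0=z_0$ and $y_n=z_n$. Symmetry and
transitivity in $X$ give the $U_k$, so we obtain a tuple which is sent to the
given walk. Every walk has an expansion with $n\ge1$, so the map is surjective.

Finally, an amended realizer of $\phi\sim\phi'$ consists of existence realizers
for $\phi$ and $\phi'$, a realizer of the formula which defines $\equiv$, and
existence realizers for $\phi f$ and $\phi'g$. The last two can be computed from
the rest, by using one realizer twice at each repetition. So the amended
equality is equivalent to that of $\PP(X)$.
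\end{proof}

\begin{rem}\label{needed}
Transitivity fails if either amendment is omitted.

For (A), let $|X|=\mathbb Z$ and let the only realizer of $i\sim j$ be a numeral
coding $i-j$. Use tuples with $x_k=y_k$, written by listing the $x_k$, and take
all types to be zero sequences. Put $\phi=(0,2,1)$, $\phi'=(0,3,1)$, $\psi=(0,1)$
and $\chi=(0,0)$. Expanding $\psi$ to $(0,0,1)$ and to $(0,1,1)$, we see that
without (A) the relations $\phi\sim\psi$ and $\phi'\sim\psi$ have a common
realizer, with differences $(0,2,0)$. Also $\psi\sim\chi$ is realized.
Transitivity would give a common realizer of $\phi\sim\chi$ and $\phi'\sim\chi$.
But a realizer of the first lists the difference $2$, and a realizer of the
second does not.

For (B), let $|X|=\{a_0,a_1,b_0,b_1\}$, $T_0=\emptyset$ and $T_1=\overline1$. Put
$[a_i\sim a_j]=[b_i\sim b_j]=\{\pr T_iT_j\}$, the other equalities being empty.
The path $(a_0,b_1)$ only has type $(0)$, the path $(a_1,b_0)$ only has type
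$(1)$, and $(a_0,b_0)$ has both. So the first two are related to the third. To
relate them to each other we need $f=g$ as functions, which without (B)
contradicts \eqref{orient}.
\end{rem}

\section{Finite limits}
The following counterexample does not depend on the amendments.

\begin{prop}\label{counter}
The functor $\PP$ preserves neither binary products nor equalizers. The same
counterexamples apply to the equality of paths as printed in \cite{dJvO}.
\end{prop}
\begin{proof}
Write $00,10,01,11$ for the points of $\Sigma\times\Sigma$ and consider the two
ways around the square,
\[
 u=(00,10,11),\qquad v=(00,01,11).
\]
Realizers increase along both lists, so these are paths of type $(0,0)$. Since
reparametrizations are surjective, equal paths in an assembly have the same set
of entries. Hence $u\ne v$.

The projections of $u$ are $(0,1,1)$ and $(0,0,1)$, and those of $v$ are
$(0,0,1)$ and $(0,1,1)$. These two lists are the same path in $\Sigma$, because
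both expand to $(0,0,1,1)$. The reparametrizations have values $0,0,1,2$ and
$0,1,2,2$, and by \eqref{orient} both are arrows
$I_{3,(0,0,0)}\to I_{2,(0,0)}$. So
$\PP(\Sigma\times\Sigma)\to\PP(\Sigma)\times\PP(\Sigma)$ is not monic.

Moreover, $u$ is equalized by $\PP(\pi_0)$ and $\PP(\pi_1)$. As it has the entry
$10$, it does not come from a path in the diagonal, which is the equalizer of
$\pi_0$ and $\pi_1$.
\end{proof}

No other definition of path does better. The proof is an interchange argument
in the style of Eckmann and Hilton. A related obstruction is Lumsdaine's theorem
that co-categories in a coherent category are co-equivalence relations
\cite{Lumsdaine}.

\begin{thm}\label{nogo}
No endofunctor $F$ on $\RT$ which preserves finite limits has properties
\textup{(2)} and \textup{(3)} of Theorem~\ref{main}.
\end{thm}
\begin{proof}
Suppose that $F$ is such a functor. Since $0\smile1$ in $\Sigma$, the
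order-discrete reflection identifies these points. By (3) there exists,
internally, some $p\in F(\Sigma)$ from $0$ to $1$.

Define $i,j,\Delta\colon\Sigma\to\Sigma\times\Sigma$ by $i(z)=(z,0)$,
$j(z)=(1,z)$ and $\Delta(z)=(z,z)$. As $i(1)=j(0)$, we can form
\[
 w=F(i)(p)*F(j)(p)\in F(\Sigma\times\Sigma).
\]
Because $F(1)\cong1$ and $\cst$ is natural, the constant maps with values $0$ and
$1$ send $p$ to $\cst(0)$ and $\cst(1)$. The projections of $w$ are therefore
$p*\cst(1)=p$ and $\cst(0)*p=p$. Since $F$ preserves products,
$w=F(\Delta)(p)$.

Let $L\subseteq\Sigma\times\Sigma$ be the union of the images of $i$ and $j$. The
composite defining $w$ can already be formed in $F(L)$. The pullback of $L$
along $\Delta$ is
\[
 \{z\in\Sigma\mid z=0\ \text{or}\ z=1\}\cong1+1.
\]
Since $F$ preserves this pullback, $p$ comes from an element of $F(1+1)$, which
by naturality goes from $0$ to $1$. But $1+1$ is order-discrete, because its
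realizers $\overline0$ and $\overline1$ are incomparable. This contradicts (3).
\end{proof}

\section{A path object category}
In \cite{dJvO} the theorem is used to obtain a \emph{path object category} in the
sense of van den Berg and Garner \cite[Section 4]{vdBG}. This is a finitely
complete category with a pullback-preserving endofunctor $\MM$, a strength
$\alpha_{X,Y}\colon\MM(X)\times Y\to\MM(X\times Y)$, strong natural maps as in
Theorem~\ref{main}(2), and a strong natural \emph{contraction}
$\eta\colon\MM\to\MM\MM$ satisfying
\begin{equation}\label{contr}
\begin{gathered}
 \src\,\eta=\id,\qquad \tgt\,\eta=\cst\,\tgt,\qquad \eta\,\cst=\cst\,\cst,\\
 \MM(\src)\,\eta=\id,\qquad
 \MM(\tgt)\,\eta=\alpha_{1,X}\langle\MM(!),\tgt\rangle.
\end{gathered}
\end{equation}
Since $\PP(1)\cong1$, Proposition~\ref{counter} shows that $\PP$ does not preserve
pullbacks. By Theorem~\ref{nogo}, a replacement must give up the terminal
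object. So we let paths remember their shape, as do the simplicial Moore paths
of \cite{vdBG} and the internal Moore paths of Orton and Pitts \cite{OP}.

The object $\Sigma$ is a lattice, with meet $\sqcap$ and join $\sqcup$ tracked by
intersection and union. For $a,b\in\Sigma$ put
\[
 J(a,b)=\{z\in\Sigma\mid a\sqcap b\le z\le a\sqcup b\}.
\]
Then $a,b\in J(a,b)=J(b,a)$ and $J(a,a)=\{a\}$. If $z\in J(a,b)$, then
$J(z,b)\subseteq J(a,b)$.

\begin{defi}
Let $\MM(X)=\Pi(G)$ for the following graph $G$ on $X$. An edge is a triple
$(a,b,h)$ with $a,b\in\Sigma$ and $h\colon J(a,b)\to X$. It has \emph{shape}
$(a,b)$, source $h(a)$, target $h(b)$ and converse $(b,a,h)$. It is null if
$a=b$. Functions $X\to Y$ act on edges by composition.
\end{defi}

Note that at each vertex there is exactly one edge of each null shape.

\begin{lem}\label{rigid}
Equivalent walks with the same list of shapes are equal.
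\end{lem}
\begin{proof}
Let $(e_1,\dots,e_n)$ and $(e'_1,\dots,e'_n)$ be such walks, with common
expansion $(d_1,\dots,d_r)$. There are strictly increasing maps $i,j$ with
$e_k=d_{i(k)}$ and $e'_k=d_{j(k)}$, and $d_l$ is null unless $l$ lies in the
images of both.

We show by induction on $k$ that if $i(k)\ne j(k)$, then $e_k$ and $e'_k$ are
null. By symmetry assume $i(k)<j(k)$. If $i(k)$ is not in the image of $j$, then
$e_k$ is null. Otherwise $i(k)=j(l)$ with $l<k$. Then $i(l)<j(l)$, so $e'_l$ is
null by induction, and $e_k=e'_l$. In both cases $e'_k$ is null too, as it has
the shape of $e_k$.

So for each $k$, either $e_k=e'_k$, or the two edges are null and of the same
shape. The walks start at the same vertex, so a second induction gives
$e_k=e'_k$ for all $k$.
\end{proof}

\begin{thm}
The functor $\MM$ makes $\RT$ a path object category. The path components of $X$
for $\MM$ form the order-discrete reflection of $X$. Moreover, $X$ is
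order-discrete if and only if all its paths are constant, in the sense that
$\alpha_{1,X}\colon\MM(1)\times X\to\MM(X)$ is invertible.
\end{thm}
\begin{proof}
Lemma~\ref{walks} gives the functor, the category structure and the involution.
It applies to internal functions $f\in Y^X$ as well as to arrows. So
$\alpha(p,y)=\MM(\lambda x.(x,y))(p)$ is a strength, and the structure maps are
strong.

\emph{Pullbacks.} Let $Q$ be the pullback of $f\colon X\to Z$ and
$g\colon Y\to Z$. A walk in $Q$ is a pair of walks $(u,v)$ with $fu=gv$.
Expansions lift along any function: insert null edges of the same shapes at the
same positions.

If $fu\equiv gv$, lift a common expansion to expansions $u'$ of $u$ and $v'$ of
$v$. Then $(u',v')$ is a walk in $Q$. So
$\MM(Q)\to\MM(X)\times_{\MM(Z)}\MM(Y)$ is surjective. For injectivity, let
$(u,v)$ and $(u',v')$ be walks in $Q$ with $u\equiv u'$ and $v\equiv v'$. After
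lifting a common expansion of $u$ and $u'$ along $Q\to X$, we may assume $u=u'$.
Then $v$ and $v'$ have the same shapes, so $v=v'$ by Lemma~\ref{rigid}.

\emph{Contraction.} Write $[u]$ for the class of a walk $u=(e_1,\dots,e_n)$, with
$e_k=(a_k,b_k,h_k)$. Define $H_k\colon J(a_k,b_k)\to\MM(X)$ by
\[
 H_k(z)=\bigl[(z,b_k,h_k|_{J(z,b_k)}),\,e_{k+1},\dots,e_n\bigr].
\]
Then $H_k(a_k)=[e_k,\dots,e_n]$. Also $H_k(b_k)=[e_{k+1},\dots,e_n]$, since its
first edge is null. So the edges $(a_k,b_k,H_k)$ form a walk $\hat u$ in $\MM(X)$
from $[u]$ to $\cst(\tgt[u])$, which is empty if $u$ is. Inserting a null edge in
$u$ inserts a null edge in $\hat u$ and leaves its other edges unchanged. Hence
$\eta[u]=[\hat u]$ is well defined and satisfies the first three equations of
\eqref{contr}. The other two follow from $\src H_k(z)=h_k(z)$ and
$\tgt H_k(z)=\tgt[u]$. The construction commutes with every internal function
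$X\to Y$, so $\eta$ is strong and natural.

\emph{Components and constant paths.} The map
$z\mapsto(z\sqcup(a\sqcap b))\sqcap(a\sqcup b)$ retracts $\Sigma$ onto $J(a,b)$.
So every function from $J(a,b)$ to an order-discrete object is constant. Hence
the reflection $q$ of Theorem~\ref{main}(3) identifies the endpoints of each path
in $\MM(X)$. Conversely, by \eqref{wedge}, comparable elements are joined by a
walk with shapes $(1,0),(0,1)$. So $\MM$ and $\PP$ have the same path components.

The map $\alpha_{1,X}$ has the retraction $\langle\MM(!),\src\rangle$. If $X$ is
order-discrete then every edge is a constant function, so $\alpha_{1,X}$ is also
surjective, hence invertible. If $\alpha_{1,X}$ is invertible then $\src=\tgt$, so
$X$ is its own order-discrete reflection.
\end{proof}

\end{document}
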